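# The Szlenk and weak\*-dentability indices of projective tensor products of C(K) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the Szlenk and weak\*-dentability indices of $C(K_1)\hat\otimes_\pi\cdots\hat\otimes_\pi C(K_n)$ for every $n$ and all infinite scattered compact spaces $K_i$. In particular, if $\omega^{\omega^\gamma}\le\alpha<\omega^{\omega^{\gamma+1}}$, the $n$-th projective tensor power of $C([0,\alpha])$ has Szlenk index $\omega^{(\gamma+1)\cdot\lceil n/2\rceil}$. As an application, we classify up to isomorphism all projective tensor powers of the spaces $C(K)$ with $K$ countably infinite and compact.

## 1. Introduction

Scalars are real or complex, and compact spaces are Hausdorff. We write $K^{(\alpha)}$ for the Cantor–Bendixson derivatives of $K$. For an infinite scattered compact space $K$, let $\gamma(K)$ be the unique ordinal $\gamma$ with $K^{(\omega^\gamma)}\neq\emptyset=K^{(\omega^{\gamma+1})}$, and put
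$$\xi(K)=\gamma(K)+1 .$$
Thus $\gamma([0,\alpha])=\gamma$ when $\omega^{\omega^\gamma}\le\alpha<\omega^{\omega^{\gamma+1}}$.

### Previous results

Brooker [4] proved that
$$Sz(C(K))=\omega^{\xi(K)},\qquad Dz(C(K))=\omega^{1+\xi(K)}\tag{1.1}$$
for every infinite ordinal interval $K=[0,\alpha]$. The countable cases are due to Samuel [15] and to Hájek, Lancien and Procházka [12]. The strongest later extensions known to me are the following.

* Causey [5] proved (1.1) for all infinite scattered compact $K$, and computed the Szlenk index of injective tensor products [6]. Cheng and Yu [11] treated C\*-algebras.
* For two projective factors, Causey, Galego and Samuel [9] proved that $Sz(C(K)\hat\otimes_\pi C(L))=\max\{Sz(C(K)),Sz(C(L))\}$. In [10] they classified these products for countable $K,L$.
* Causey and Dilworth [8] obtained sharp estimates for any number of projective factors, provided the factors are asymptotic $c_0$ and satisfy cotype and approximation hypotheses. Among $C(K)$ spaces this covers only the case $\xi(K)=1$. Their estimates give $Sz(\hat\otimes_\pi^n c_0)=\omega^{\lceil n/2\rceil}$. They also show that $\hat\otimes_\pi^n c_0$ does not embed in a quotient of $\hat\otimes_\pi^m c_0$ when $m<n$.

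To my knowledge, the Szlenk index was not known for three or more factors when some $K_i$ has infinite height, for instance for the third power of $C([0,\omega^\omega])$.

### New results

Let $K_1,\dots,K_n$ be infinite scattered compact spaces, and put $\xi_i=\xi(K_i)$. A *list* is a finite, possibly empty, sequence $I=(i_1,\dots,i_p)$ of distinct elements of $[n]=\{1,\dots,n\}$. Write $\xi_I=\xi_{i_1}+\dots+\xi_{i_p}$ for the ordinal sum in this order, with $\xi_\emptyset=0$.

**Theorem A.** *Let $X=C(K_1)\hat\otimes_\pi\cdots\hat\otimes_\pi C(K_n)$ and*
$$\theta=\max_{i,I,J}\big(\xi_i+\min\{\xi_I,\xi_J\}\big),$$
*where $i\in[n]$ and $I,J$ are disjoint lists in $[n]\setminus\{i\}$. Then*
$$Sz(X)=\omega^\theta,\qquad Dz(X)=\omega^{1+\theta}.$$
*In particular, for every infinite scattered compact $K$,*
$$Sz\big(\hat\otimes_\pi^nC(K)\big)=\omega^{\xi(K)\cdot\lceil n/2\rceil}=Sz(C(K))^{\lceil n/2\rceil}.$$

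The case $n=1$ is (1.1). For the Szlenk index, $n=2$ is the theorem of [9], and the case $\xi_1=\dots=\xi_n=1$ agrees with [8].

For $n=3$ and $\xi_1\ge\xi_2\ge\xi_3$, the formula reads $\theta=\max\{\xi_1+\xi_3,\ \xi_3+\xi_2\}$. In general it involves a balanced partition problem. For example, the exponents $(3,2,2,2)$ give $\theta=5$, whereas $(3,3,2,1)$ give $\theta=6$.

The Szlenk index does not distinguish the powers $2k-1$ and $2k$, but its dependence on $\varepsilon$ does.

**Theorem B.** *Let $K$ be infinite, scattered and compact. Let $X=\hat\otimes_\pi^nC(K)$, and write $Sz(X)=\omega^{\eta+1}$. Let $N_X(\varepsilon)$ be the largest integer $m\ge0$ with $Sz(X,\varepsilon)>\omega^\eta m$. There are constants $M,c>0$ such that, for all sufficiently small $\varepsilon>0$,*
$$N_X(\varepsilon)\le M/\varepsilon\quad\text{if $n$ is odd},\qquad N_X(\varepsilon)\ge c/\varepsilon^2\quad\text{if $n$ is even}.$$

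**Theorem C.** *Let $K,L$ be infinite scattered compact spaces and let $m,n\geq1$.*

1. *If $m<n$, then $\hat\otimes_\pi^nC(K)$ is not isomorphic to a subspace of a quotient of $\hat\otimes_\pi^mC(K)$.*
2. *If $\hat\otimes_\pi^nC(K)$ and $\hat\otimes_\pi^mC(L)$ are isomorphic, then $n=m$ and $\xi(K)=\xi(L)$.*
3. *If $K$ and $L$ are countable, these two spaces are isomorphic if and only if $n=m$ and $C(K)$ is isomorphic to $C(L)$.*

### Method and credit

The lower bound uses trees of orthonormal systems. It is a transfinite form of the principle in [8] that two Euclidean structures in different factors combine into an $\ell_1$ structure.

The upper bound has two main new ingredients: an inequality for averages of elementary tensors (Proposition 4.3) and a splitting argument (Lemma 6.2). It is organised using a filter version of the repeated averages of [2]. The use of convex combinations to estimate the Szlenk index comes from [1] and [7]. The comparison of the rates $\varepsilon^{-1}$ and $\varepsilon^{-2}$ appears for $n=1,2$ in [9].

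## 2. Preliminaries

Let $L\subset X^*$ be weak\*-compact. The set $s_\varepsilon(L)$ consists of those $T\in L$ for which $\operatorname{diam}(L\cap V)>\varepsilon$ for every weak\*-open $V\ni T$. The set $d_\varepsilon(L)$ is defined in the same way using weak\*-open half-spaces.

Let $D$ stand for either $s$ or $d$. The derivation $D_\varepsilon$ is monotone and preserves weak\*-compactness, and $d_\varepsilon$ preserves convexity. Its iterates $D_\varepsilon^\alpha$ are defined by taking intersections at limit ordinals. Put
$$Sz(X,\varepsilon)=\min\{\alpha:s_\varepsilon^\alpha(B_{X^*})=\emptyset\},\qquad Sz(X)=\sup_{\varepsilon>0}Sz(X,\varepsilon),$$
with $\min\emptyset=\infty$. Define $Dz(X,\varepsilon)$ and $Dz(X)$ likewise using $d$.

We use the following known results.

* **(F1)** Each of $Sz(X)$ and $Dz(X)$ is either $\infty$ or a power of $\omega$ ([14]; see [5, Proposition 2.1]).
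* **(F2)** Formula (1.1) holds for all infinite scattered compact $K$ [5].
* **(F3)** If $Sz(X)\le\omega^\theta$, then $Dz(X)\le\omega^{1+\theta}$ ([7, Theorem 1], extending [13]).
* **(F4)** For scattered compact $K$, $(\hat\otimes_\pi^nC(K))^*=\hat\otimes_\varepsilon^n\ell_1(K)$ isometrically [8, Section 2].
* **(F5)** For countably infinite compact $K,L$, the spaces $C(K)$ and $C(L)$ are isomorphic if and only if $\xi(K)=\xi(L)$ [3].

We also use that scattered compact spaces have a base of clopen sets. The next lifting lemma is standard, and we include its proof.

**Lemma 2.1.** *Let $q:Z^*\to X^*$ be a weak\*-continuous linear contraction. Let $L\subset Z^*$ be weak\*-compact, and convex if $D=d$. Then $D_\varepsilon^\alpha(qL)\subset q(D_{\varepsilon/2}^\alpha L)$ for all $\alpha$.*

*Proof.* Let $z\in D_\varepsilon(qL)$ and $A=\{S\in L:\|qS-z\|>\varepsilon/2\}$. Every weak\*-open set (respectively, half-space) containing $z$ meets $qA$. Hence $z$ lies in the weak\*-closure (respectively, weak\*-closed convex hull) of $qA$.

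By compactness, $z=qT$ for some $T\in L$ in the weak\*-closure (respectively, weak\*-closed convex hull) of $A$. Since $\|S-T\|>\varepsilon/2$ for all $S\in A$, we have $T\in D_{\varepsilon/2}L$. This proves the case $\alpha=1$. The general case follows by induction, because $q$ commutes with decreasing intersections of compact sets. ∎

Apply the lemma to the adjoint of an embedding, and recall that the dual ball of a quotient of $X$ is a subset of $B_{X^*}$. It follows that if $Y$ is isomorphic to a subspace of a quotient of $X$, there is $c>0$ such that
$$Sz(Y,\varepsilon)\le Sz(X,c\varepsilon),\qquad Dz(Y,\varepsilon)\le Dz(X,c\varepsilon)\qquad(\varepsilon>0).\tag{2.1}$$

A *tree* is a nonempty set of finite sequences closed under taking initial segments. Ranks are defined as usual. Every node has rank at least $0$. A node has rank at least $\alpha+1$ if some one-term extension has rank at least $\alpha$. At a limit $\lambda$, it has rank at least $\lambda$ if it has rank at least $\alpha$ for every $\alpha<\lambda$. The *order* $o(\mathcal T)$ is the rank of the empty sequence.

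Let $\mathcal S,\mathcal T$ be trees on vector spaces $X,Y$. For $s=(x_1,\dots,x_l)$ put $s\otimes y=(x_1\otimes y,\dots,x_l\otimes y)$. Let $\mathcal S\otimes\mathcal T$ be the tree of all concatenations
$$(s_1\otimes y_1)^\frown\cdots{}^\frown(s_k\otimes y_k),\qquad s_j\in\mathcal S,\quad (y_1,\dots,y_k)\in\mathcal T.\tag{2.2}$$

**Lemma 2.2.** *If $o(\mathcal S)\ge\alpha$ and $o(\mathcal T)\ge\beta$, then $o(\mathcal S\otimes\mathcal T)\ge\alpha\beta$.*

*Proof.* We show by induction on $\sigma$ that a node $w$ as in (2.2) has rank at least $\alpha\sigma$ whenever $(y_1,\dots,y_k)$ has rank at least $\sigma$. The zero and limit cases are clear.

For $\sigma+1$, choose an extension $(y_1,\dots,y_{k+1})$ of rank at least $\sigma$. Every node $w^\frown(s\otimes y_{k+1})$ with $s\in\mathcal S$ has rank at least $\alpha\sigma$. By induction on $\nu$, it has rank at least $\alpha\sigma+\nu$ when $s$ has rank at least $\nu$. Take $s$ empty and $\nu=\alpha$. ∎

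## 3. The lower bounds

For $p=1,2$, let $\mathcal T_p(Y)$ be the tree of sequences $(y_1,\dots,y_k)$ in $B_Y$ for which there is a linear contraction $\Phi:Y\to\ell_p^k$ with $\Phi y_j=e_j$ for all $j$. Put $o_p(Y)=o(\mathcal T_p(Y))$.

**Lemma 3.1.**

1. *If $K$ is scattered and compact and $K^{(\alpha)}\ne\emptyset$, then $o_2(C(K))\ge\omega\alpha$.*
2. *If $o_2(X)\ge\alpha$ and $o_2(Y)\ge\beta$, then $o_2(X\hat\otimes_\pi Y)\ge\alpha\beta$ and $o_1(X\hat\otimes_\pi Y)\ge\min\{\alpha,\beta\}$.*

*Proof.* (1) Suppose that $f_1,\dots,f_k$ are continuous $\{-1,1\}$-valued functions, orthonormal in $L_2(\mu)$ for a finitely supported probability measure $\mu$ on $K^{(\alpha)}$. By Bessel's inequality, $(f_1,\dots,f_k)\in\mathcal T_2(C(K))$. We prove by induction on $\alpha$ that its rank is at least $\omega\alpha$. The assertion is the case $k=0$. Only the successor step needs an argument.

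Let $\mu$ be supported on $K^{(\alpha+1)}$, and fix $m$. Choose pairwise disjoint neighbourhoods of its atoms on each of which every $f_j$ is constant. In each neighbourhood choose a cluster of $2^m$ points of $K^{(\alpha)}$, and spread the mass of the atom uniformly over that cluster. Call the resulting measure $\mu'$.

Choose continuous $\{-1,1\}$-valued functions $r_1,\dots,r_m$ such that $(r_1,\dots,r_m)$ maps each cluster bijectively onto $\{-1,1\}^m$. Then $(f_1,\dots,f_k,r_1,\dots,r_m)$ is orthonormal in $L_2(\mu')$, so it has rank at least $\omega\alpha$. Thus $(f_1,\dots,f_k)$ has rank at least $\omega\alpha+m$ for every $m$.

(2) Let $\Psi$ witness $(y_1,\dots,y_k)\in\mathcal T_2(Y)$, and let $\Phi_j$ witness $s_j\in\mathcal T_2(X)$. The bilinear map
$$(x,y)\mapsto\big((\Psi y)_j\,\Phi_jx\big)_{j\le k}\in\Big(\bigoplus_{j\le k}\ell_2^{|s_j|}\Big)_2$$
has norm at most one. Its linearisation sends the sequence (2.2) to the unit vector basis. Hence $\mathcal T_2(X)\otimes\mathcal T_2(Y)\subset\mathcal T_2(X\hat\otimes_\pi Y)$, and Lemma 2.2 gives the first inequality.

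If $\Phi$ witnesses $(x_1,\dots,x_k)\in\mathcal T_2(X)$, then $(x,y)\mapsto((\Phi x)_j(\Psi y)_j)_j$ has norm at most one into $\ell_1^k$, by Cauchy–Schwarz. So $(x_j\otimes y_j)_{j\le k}\in\mathcal T_1(X\hat\otimes_\pi Y)$. By induction on $\sigma$, this node has rank at least $\sigma$ if both $(x_j)$ and $(y_j)$ do. ∎

**Lemma 3.2.** *Suppose $D_\varepsilon^\alpha(B_{X^*})\ne\emptyset$. Let $c>0$, and let $\mathcal T$ be a tree on $B_Y$ of order at least $\beta$. Suppose that each $(y_1,\dots,y_k)\in\mathcal T$ admits a linear contraction $\Phi:Y\to\ell_1^k$ with $\Phi y_j=ce_j$ for all $j$. Then*
$$D_{c\varepsilon/2}^{\alpha\beta}\big(B_{(X\hat\otimes_\pi Y)^*}\big)\ne\emptyset.$$

*Proof.* Identify $(X\hat\otimes_\pi Y)^*$ with the space of operators from $Y$ to $X^*$. Let $L_\nu$ be the $\nu$-th $D_{c\varepsilon/2}$-derivative of its unit ball. We prove the following by induction on $\sigma$:

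> If $(y_1,\dots,y_k)\in\mathcal T$ has rank at least $\sigma$ and $x_1^*,\dots,x_k^*\in cB_{X^*}$, there is $T\in L_{\alpha\sigma}$ with $Ty_j=x_j^*$ for all $j\le k$.

For $\sigma=0$ take $Ty=c^{-1}\sum_j(\Phi y)_jx_j^*$. The limit step follows from weak\*-compactness.

For $\sigma+1$, choose an extension $(y_1,\dots,y_{k+1})$ of rank at least $\sigma$, and set
$$L=\{T\in L_{\alpha\sigma}:Ty_j=x_j^*\text{ for }j\le k\},\qquad qT=Ty_{k+1}.$$
The set $L$ is weak\*-compact, and convex if $D=d$. By the induction hypothesis, $qL\supset cB_{X^*}$, so $D_{c\varepsilon}^\alpha(qL)\neq\emptyset$. Lemma 2.1 gives
$$\emptyset\ne D_{c\varepsilon/2}^\alpha(L)\subset L\cap L_{\alpha\sigma+\alpha}.$$
This completes the induction. Now take $k=0$ and $\sigma=\beta$. ∎

**Proof of the lower bounds in Theorem A.** Fix $i,I,J$ as in the theorem, and write $\gamma_l=\gamma(K_l)$. For $I=(i_1,\dots,i_p)$ put
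$$Y_I=C(K_{i_1})\hat\otimes_\pi\cdots\hat\otimes_\pi C(K_{i_p}),\qquad b_I=(1+\gamma_{i_1})+\dots+(1+\gamma_{i_p}).$$
For the empty list, $Y_I$ is the scalar field and $b_I=0$. Associativity of ordinal addition gives $b_I+1=1+\xi_I$.

By Lemma 3.1, $o_2(Y_I)\ge\omega^{b_I}$, and similarly for $J$. Hence $o_1(Y_I\hat\otimes_\pi Y_J)\ge\omega^b$, where $b=\min\{b_I,b_J\}$.

By (F2), there is $\varepsilon>0$ for which both $s_\varepsilon^{\omega^{\gamma_i}}(B_{C(K_i)^*})$ and $d_\varepsilon^{\omega^{1+\gamma_i}}(B_{C(K_i)^*})$ are nonempty. The space $C(K_i)\hat\otimes_\pi Y_I\hat\otimes_\pi Y_J$ embeds isometrically in $X$. Lemma 3.2 with $c=1$ and (2.1) therefore give
$$Sz(X)>\omega^{\gamma_i+b},\qquad Dz(X)>\omega^{1+\gamma_i+b}.$$
Since $\gamma_i+b+1=\xi_i+\min\{\xi_I,\xi_J\}$, (F1) yields $Sz(X)\ge\omega^\theta$ and $Dz(X)\ge\omega^{1+\theta}$. ∎

## 4. Averages of elementary tensors

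All random variables in this paper take finitely many values. All tensor norms in this section are projective. For $m\ge1$ and $\delta>0$, define
$$\varphi_m(\delta)=\sup\big\|\mathbb E(f_1\otimes\dots\otimes f_m\otimes h)\big\|.$$
The supremum is over all compact spaces $L_1,\dots,L_m,L$ and all random $f_i\in B_{C(L_i)}$ and $h\in B_{C(L)}$ satisfying
$$\big\|\mathbb E|f_i|\big\|_\infty\le\delta\qquad(1\le i\le m).$$
No independence is assumed, and no smallness is required of $h$. Also put
$$\psi_m(\delta)=m\delta+\sum_{s=2}^m\binom ms\varphi_{s-1}(\delta).$$

The first lemma consists of known estimates; compare [8, Section 2].

**Lemma 4.1.** *Let $g_{i,k}\in C(L_i)$, for $i\le m$ and $k\le N$, satisfy $\sum_k|g_{i,k}|\le r_i$ pointwise. Put $u_k=g_{1,k}\otimes\dots\otimes g_{m,k}$ and $r=r_1\cdots r_m$.*

1. *If $|c_k|\le1$ for all $k$, then $\|\sum_kc_ku_k\|\le r$.*
2. *If $h_k\in B_{C(L)}$ for all $k$, then $\|\sum_ku_k\otimes h_k\|\le r\sqrt{3N}$.*

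*Proof.* With independent uniform signs $\epsilon_{i,k}$, we have
$$\sum_kc_ku_k=\mathbb E\Big[\Big(\sum_kc_k\epsilon_{2,k}\cdots\epsilon_{m,k}\,g_{1,k}\Big)\otimes\bigotimes_{i=2}^m\Big(\sum_k\epsilon_{i,k}g_{i,k}\Big)\Big].$$
This proves (1).

For (2), let $T$ be a functional of norm at most one, and let $\mu_k=T(u_k\otimes\cdot)\in C(L)^*$. By (1), $\|\sum_k\pm\mu_k\|\le r$ for all signs. Write $\mu_k=v_k\,d\nu$ with $\nu=\sum_k|\mu_k|$. The Cauchy–Schwarz and Khintchine inequalities give
$$\Big|\sum_k\mu_k(h_k)\Big|\le\sqrt N\int\Big(\sum_k|v_k|^2\Big)^{1/2}d\nu\le\sqrt{3N}\;\mathbb E\Big\|\sum_k\epsilon_k\mu_k\Big\|\le r\sqrt{3N}.\qquad∎$$

**Lemma 4.2.** *Let $Z$ be a Banach space. Let $(f_{1,k},\dots,f_{m,k},z_k)$, $k=1,\dots,N$, be independent random tuples with $f_{i,k}\in B_{C(L_i)}$, $z_k\in B_Z$ and $\|\mathbb E|f_{i,k}|\|_\infty\le\delta$. Set*
$$g_{i,k}=f_{i,k}\prod_{l<k}(1-|f_{i,l}|).$$
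*Then $\sum_k|g_{i,k}|\le1$ for every $i$, and for every $k$,*
$$\big\|\mathbb E(g_{1,k}\otimes\dots\otimes g_{m,k}\otimes z_k)-\mathbb E(f_{1,k}\otimes\dots\otimes f_{m,k}\otimes z_k)\big\|\le N\psi_m(\delta).$$

*Proof.* The sum $\sum_k|g_{i,k}|$ telescopes to $1-\prod_k(1-|f_{i,k}|)$.

The space $\mathcal A=C(L_1)\hat\otimes_\pi\cdots\hat\otimes_\pi C(L_m)$ is a commutative unital Banach algebra, and $\mathcal A\hat\otimes_\pi Z$ is a contractive $\mathcal A$-module. Put
$$w_l=\mathbb E\bigotimes_{i=1}^m(1-|f_{i,l}|)\in B_{\mathcal A}.$$
Expand this product. A term containing exactly one factor $|f_{i,l}|$ has expectation of norm at most $\delta$. A term containing $s\ge2$ such factors has expectation of norm at most $\varphi_{s-1}(\delta)$. Thus $\|1-w_l\|\le\psi_m(\delta)$, and so $\|1-w_1\cdots w_{k-1}\|\le N\psi_m(\delta)$.

By independence of the tuples, the first expectation in the statement equals $w_1\cdots w_{k-1}$ times the second. The second has norm at most one, so the estimate follows. ∎

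**Proposition 4.3.** *For every $m$, both $\varphi_m(\delta)$ and $\psi_m(\delta)$ tend to $0$ as $\delta\to0$.*

*Proof.* Take $N$ independent copies of a tuple $(f_1,\dots,f_m,h)$ as in the definition of $\varphi_m(\delta)$. Apply Lemma 4.2, sum over $k$, and apply Lemma 4.1(2) to each outcome. We obtain
$$N\|\mathbb E(f_1\otimes\dots\otimes f_m\otimes h)\|\le N^2\psi_m(\delta)+\sqrt{3N}.$$
Hence $\varphi_m(\delta)\le N\psi_m(\delta)+\sqrt{3/N}$ for every $N$. Since $\psi_1(\delta)=\delta$ and $\psi_m$ involves only $\varphi_1,\dots,\varphi_{m-1}$, the result follows by induction on $m$. ∎

## 5. Repeated averages of filters

All filters are proper. We use three standard constructions.

* The image of a filter under a map $u$ is $u_*\mathcal F=\{A:u^{-1}A\in\mathcal F\}$.
* For filters $\mathcal F_t$ indexed by a directed set, $\lim_t\mathcal F_t$ is the filter of sets that belong to $\mathcal F_t$ for all sufficiently large $t$.
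* The Fubini powers of a filter $\mathcal F$ on $C$ are defined recursively. Put $\mathcal F^{\otimes1}=\mathcal F$. A set $A\subset C^{m+1}$ belongs to $\mathcal F^{\otimes(m+1)}$ if $\{x:A_x\in\mathcal F^{\otimes m}\}\in\mathcal F$, where $A_x=\{y\in C^m:(x,y)\in A\}$.

A property holds for *$\mathcal F$-almost all $(x_1,\dots,x_m)$* if it holds on a member of $\mathcal F^{\otimes m}$. To verify this, one may require each $x_j$ to lie in a member of $\mathcal F$ that depends on $x_1,\dots,x_{j-1}$.

Now let $C$ be convex, and let $\mathrm{av}_m:C^m\to C$ be the arithmetic mean. Define filters on $C$ by
$$\mathcal F^{[0]}=\mathcal F,\qquad \mathcal F^{[\alpha+1]}=\lim_m\,(\mathrm{av}_m)_*\big((\mathcal F^{[\alpha]})^{\otimes m}\big),\qquad \mathcal F^{[\lambda]}=\lim_{\alpha<\lambda}\mathcal F^{[\alpha]}$$
for limit $\lambda$. Images commute with limits and Fubini powers, and affine maps commute with means. Transfinite induction therefore gives
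$$(\mathcal F^{[\alpha]})^{[\beta]}=\mathcal F^{[\alpha+\beta]},\qquad (u_*\mathcal F)^{[\alpha]}=u_*(\mathcal F^{[\alpha]})\quad\text{for affine }u.$$
It also shows that every convex member of $\mathcal F$ belongs to every $\mathcal F^{[\alpha]}$.

**Definition.** Let $u$ be an affine map from $C$ into a Banach space.

* The map $u$ is *$\alpha$-null along $\mathcal F$* if $\|u(x)\|\to0$ along $\mathcal F^{[\alpha]}$.
* The map $u$ is *$\alpha$-summable along $\mathcal F$* if there is $M$ such that, for every $m$, we have $\|\sum_{j=1}^mu(x_j)\|\le M$ for $\mathcal F^{[\alpha]}$-almost all $(x_1,\dots,x_m)$.

Summability is needed only for Theorem B. The preceding observations give the following rules, which we use without further comment.

* Both properties depend only on $u_*\mathcal F$, and both are preserved by finite linear combinations of maps.
* A map is $\beta$-null along $\mathcal F^{[\alpha]}$ exactly when it is $(\alpha+\beta)$-null along $\mathcal F$. The same holds for summability.
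* An $\alpha$-null map is $\beta$-null and $\beta$-summable for every $\beta\ge\alpha$. This uses the convexity of the sets $\{\|u\|\le\delta\}$.

A map $a:C\to C(K)$ is *pointwise null along $\mathcal F$* if $a(x)(t)\to0$ along $\mathcal F$ for each $t\in K$.

**Lemma 5.1.** *Let $K$ be infinite, scattered and compact. Let $a:C\to\{f\in C(K):0\le f\le1\}$ be affine and pointwise null along $\mathcal F$.*

1. *There is an integer $r$, depending only on $K$, with the following property. For all $m$ and $\delta>0$, and for $\mathcal F^{[\gamma(K)]}$-almost all $(x_1,\dots,x_m)$, each point of $K$ lies in at most $r$ of the sets $\{a(x_j)\ge\delta\}$.*
2. *The map $a$ is $\xi(K)$-null along $\mathcal F$.*

*Proof.* Consider the following two statements.

* $H(\alpha)$: along $\mathcal F^{[\alpha]}$, the map $a$ tends to zero uniformly on every compact $L\subset K$ with $L^{(\omega^\alpha)}=\emptyset$.
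* $O(\alpha)$: if $L\subset K$ is compact and $L^{(\omega^\alpha r)}=\emptyset$, then for all $m,\delta$ and for $\mathcal F^{[\alpha]}$-almost all $(x_1,\dots,x_m)$, each point lies in at most $r$ of the sets $A_j=\{t\in L:a(x_j)(t)\ge\delta\}$.

We first show that $H(\alpha)$ implies $O(\alpha)$. For nonempty compact $E\subset L$, let $l(E)$ be the largest integer $l\in[0,r)$ with $E\cap L^{(\omega^\alpha l)}\ne\emptyset$. Put
$$\operatorname{top}(E)=E\cap L^{(\omega^\alpha l(E))}.$$
This set is compact. Its $\omega^\alpha$-th derivative is contained in $E\cap L^{(\omega^\alpha(l(E)+1))}=\emptyset$.

Given $x_1,\dots,x_{j-1}$, there are finitely many nonempty sets $E$ that are intersections of some of $A_1,\dots,A_{j-1}$. By $H(\alpha)$, for almost all $x_j$ the set $A_j$ misses $\operatorname{top}(E)$ for every such $E$. Impose this requirement at each step. If $j_1<\dots<j_s$ and $A_{j_1}\cap\dots\cap A_{j_s}\neq\emptyset$, then the integers $l(A_{j_1}\cap\dots\cap A_{j_p})$, $p=1,\dots,s$, strictly decrease. Hence $s\le r$, which proves $O(\alpha)$.

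Next, $O(\alpha)$ implies $H(\alpha+1)$. If $L^{(\omega^{\alpha+1})}=\emptyset$, compactness gives $r$ with $L^{(\omega^\alpha r)}=\emptyset$. For tuples as in $O(\alpha)$, we have $a(\mathrm{av}_m(x_1,\dots,x_m))\le\delta+r/m$ on $L$.

Finally, $H(0)$ holds because a compact set with empty derivative is finite. At a limit $\lambda$, the condition $L^{(\omega^\lambda)}=\emptyset$ implies $L^{(\omega^\alpha)}=\emptyset$ for all sufficiently large $\alpha<\lambda$. Thus $H(\lambda)$ follows from the earlier cases.

Both statements therefore hold for every ordinal. Apply $O(\gamma(K))$ and $H(\xi(K))$ with $L=K$. ∎

**Lemma 5.2.** *Let $u:C\to X$ be affine, let $\mathcal F$ be a filter on $C$, and let $\varepsilon,c>0$. Let $P(\alpha,m)$ be the following statement.*

> *Whenever $L\subset X^*$ is weak\*-compact, $V$ is a weak\*-open set meeting $s_\varepsilon^{\omega^\alpha m}(L)$, and $A\in(\mathcal F^{[\alpha]})^{\otimes m}$, there are $T\in L\cap V$ and $(x_1,\dots,x_m)\in A$ with $\operatorname{Re}T(u(x_j))>c$ for all $j$.*

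*If $P(0,1)$ holds, then $P(\alpha,m)$ holds for all $\alpha$ and all $m\ge1$.*

*Proof.* Assume $P(\alpha,1)$ and $P(\alpha,m)$, and take $L,V,A$ as in $P(\alpha,m+1)$. Apply $P(\alpha,1)$ to the compact set $s_\varepsilon^{\omega^\alpha m}(L)$. We obtain $x_1$ such that $A_{x_1}\in(\mathcal F^{[\alpha]})^{\otimes m}$ and the open set
$$V_1=V\cap\{T:\operatorname{Re}T(u(x_1))>c\}$$
meets $s_\varepsilon^{\omega^\alpha m}(L)$. Applying $P(\alpha,m)$ to $L,V_1,A_{x_1}$ proves $P(\alpha,m+1)$.

It remains to obtain $P(\alpha,1)$ from the statements for smaller ordinals. If $A\in\mathcal F^{[\alpha+1]}$, then $\mathrm{av}_m^{-1}A\in(\mathcal F^{[\alpha]})^{\otimes m}$ for some $m$. Applying $P(\alpha,m)$ and taking the mean proves $P(\alpha+1,1)$. If $\lambda$ is a limit, each $A\in\mathcal F^{[\lambda]}$ belongs to $\mathcal F^{[\alpha]}$ for some $\alpha<\lambda$, and $P(\alpha,1)$ applies. ∎

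## 6. The upper bounds

Let $X$ be as in Theorem A. Let $\mathcal P$ be the convex set of finitely supported probability measures on $\Omega=\prod_{i=1}^nB_{C(K_i)}$. Write $(f_1,\dots,f_n)$ for the coordinates of $\Omega$, and define affine maps
$$\tau(p)=\mathbb E_p(f_1\otimes\dots\otimes f_n)\in X,\qquad a_i(p)=\mathbb E_p|f_i|\in C(K_i).$$

For each nonempty finite $F\subset K_i$, fix pairwise disjoint clopen neighbourhoods $G_t$ of the points $t\in F$. Put
$$R_Ff=\sum_{t\in F}f(t)1_{G_t},\qquad Q_F=\tfrac12(\mathrm{Id}-R_F).$$
Both operators are contractions, $R_F$ has finite rank, and $Q_Ff$ vanishes on $F$.

Given $U\subset[n]$, consider the families $\mathbf F=(F_k)_{k\in U}$ of nonempty finite sets $F_k\subset K_k$, directed by coordinatewise inclusion. Define maps of $\Omega$ into itself as follows.

* $R_{\mathbf F}$ applies $R_{F_l}$ to each coordinate $l\in U$.
* For $k\in U$, $S_{\mathbf F,k}$ applies $R_{F_l}$ to the coordinates $l\in U$ with $l<k$, and applies $Q_{F_k}$ to coordinate $k$.

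All other coordinates are left unchanged. These maps act on $\mathcal P$ by taking image measures. Telescoping gives
$$\tau(p)=\tau(R_{\mathbf F}p)+2\sum_{k\in U}\tau(S_{\mathbf F,k}p).\tag{6.1}$$

**Lemma 6.1.** *Call a filter on $\mathcal P$ admissible if some $a_i$ is pointwise null along it.*

1. *If $\tau$ is $\alpha$-null along every admissible filter, then $Sz(X)\le\omega^\alpha$.*
2. *If $\tau$ is $\alpha$-summable along every admissible filter, there is $M$ such that, for all $\varepsilon>0$, the condition $s_\varepsilon^{\omega^\alpha m}(B_{X^*})\ne\emptyset$ implies $m\le M/\varepsilon$.*

*Proof.* Take $U=[n]$. On $C=\mathcal P^n$, let $\mathcal F$ be the filter generated by the nonempty sets
$$C_{\mathbf F}=\{(p_1,\dots,p_n):a_i(p_i)\text{ vanishes on }F_i\text{ for every }i\}.$$
Put $u(p_1,\dots,p_n)=\sum_i\tau(p_i)$. The image of $\mathcal F$ under each coordinate projection is admissible. Hence $u$ is $\alpha$-null in case (1) and $\alpha$-summable in case (2). Neither $u$ nor $\mathcal F$ depends on $\varepsilon$.

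We verify $P(0,1)$ of Lemma 5.2 with $c=\varepsilon/8$. Let $T_0\in V\cap s_\varepsilon(L)$, and fix $\mathbf F$. The operator $R=\bigotimes_iR_{F_i}$ on $X$ has finite rank. Therefore
$$V'=V\cap\{T:\|R^*(T-T_0)\|<\varepsilon/4\}$$
is a weak\*-neighbourhood of $T_0$. Choose $T_1,T_2\in L\cap V'$ with $\|T_1-T_2\|>\varepsilon$. Elementary tensors norm $X^*$, so there is a point mass $p\in\mathcal P$ with $|(T_1-T_2)(\tau(p))|>\varepsilon$.

Since $\tau(R_{\mathbf F}p)=R\tau(p)$, we have $|(T_1-T_2)(\tau(R_{\mathbf F}p))|<\varepsilon/2$. By (6.1), the element $x=(S_{\mathbf F,k}p)_{k\le n}\in C_{\mathbf F}$ satisfies $|(T_1-T_2)(u(x))|>\varepsilon/4$. Thus $|T(u(x))|>\varepsilon/8$ for some $T\in\{T_1,T_2\}$. Multiplying the first coordinate of the atom of $p$ by a unimodular scalar, we obtain $\operatorname{Re}T(u(x))>\varepsilon/8$.

By Lemma 5.2, if $s_\varepsilon^{\omega^\alpha m}(B_{X^*})\ne\emptyset$ with $m\ge1$, then every member of $(\mathcal F^{[\alpha]})^{\otimes m}$ contains a tuple with $\|\sum_ju(x_j)\|>m\varepsilon/8$. Both assertions follow. ∎

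The next lemma allows us to assume that one more factor is pointwise null, without losing any information about the factors already treated.

**Lemma 6.2 (splitting).** *Let $\mathcal G$ be a filter on $\mathcal P$ and let $U\subset[n]$. Suppose that, among the maps $a_i$ with $i\notin U$, at least one is $0$-null along $\mathcal G$ and at most one is not. Then there are filters $\mathcal G_k$ on $\mathcal P$, for $k\in U$, such that:*

1. *$a_k$ is pointwise null along $\mathcal G_k$, and $(a_i)_*\mathcal G_k=(a_i)_*\mathcal G$ for all $i\notin U$;*
2. *for every $\alpha$, if $\tau$ is $\alpha$-null (respectively, $\alpha$-summable) along every $\mathcal G_k$, then it has the same property along $\mathcal G$.*

*In particular, if $U=\emptyset$, then $\tau$ is $0$-null along $\mathcal G$.*

*Proof.* Put
$$\mathcal G_k=\lim_{\mathbf F}\,(S_{\mathbf F,k})_*\mathcal G,\qquad \mathcal G_0=\lim_{\mathbf F}\,(R_{\mathbf F})_*\mathcal G.$$
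The function $a_k(S_{\mathbf F,k}p)$ vanishes on $F_k$, and $a_i(S_{\mathbf F,k}p)=a_i(p)$ for $i\notin U$. This proves (1).

We next show that $\tau$ is $0$-null along $\mathcal G_0$. Fix $\mathbf F$. Up to the order of the factors,
$$\tau(R_{\mathbf F}p)=\sum_{(t_k)\in\prod_{k\in U}F_k}\mathbb E_p\Big[\prod_{k\in U}f_k(t_k)\cdot\bigotimes_{i\notin U}f_i\Big]\otimes\bigotimes_{k\in U}1_{G_{t_k}}.$$
Let $m\ge1$ be the number of indices $i\notin U$ for which $a_i$ is $0$-null along $\mathcal G$. If $\|a_i(p)\|\le\delta$ for these indices, each summand has norm at most $\varphi_m(\delta)$. To see this, take for $h$ the scalar $\prod_kf_k(t_k)$ times the one remaining factor. If there is no remaining factor, regard that scalar as a function on a singleton.

By Proposition 4.3, $\tau(R_{\mathbf F}p)\to0$ along $\mathcal G$ for each fixed $\mathbf F$. Hence $\tau\to0$ along $\mathcal G_0$.

Finally, define maps $\Theta_{\mathbf F}:\mathcal P\to\mathcal P\times\mathcal P^U$ and $u:\mathcal P\times\mathcal P^U\to X$ by
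$$\Theta_{\mathbf F}(p)=\big(R_{\mathbf F}p,(S_{\mathbf F,k}p)_{k\in U}\big),\qquad u\big(p_0,(p_k)_{k\in U}\big)=\tau(p_0)+2\sum_{k\in U}\tau(p_k).$$
Let $\mathcal H=\lim_{\mathbf F}(\Theta_{\mathbf F})_*\mathcal G$. Its images under the coordinate projections are $\mathcal G_0$ and the $\mathcal G_k$. Under the assumption in (2), $u$ is therefore $\alpha$-null (respectively, $\alpha$-summable) along $\mathcal H$. By (6.1), $u\circ\Theta_{\mathbf F}=\tau$ for every $\mathbf F$. So $u_*\mathcal H=\tau_*\mathcal G$, and (2) follows. ∎

For an ordinal $\beta$ and a set $U\subset[n]$, put
$$W(\beta,U)=\max\big\{\min\{\xi_I,\ \beta+\xi_J\}:I,J\text{ disjoint lists in }U\big\}.$$

**Proposition 6.3.** *Let $\mathcal G$ and $U$ satisfy the hypothesis of Lemma 6.2. Suppose also that every $a_i$ with $i\notin U$ is $\beta$-null along $\mathcal G$. Then $\tau$ is $W(\beta,U)$-null along $\mathcal G$.*

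*Proof.* We use induction on $|U|$, simultaneously for all $\beta$ and $\mathcal G$. The case $U=\emptyset$ is part of Lemma 6.2. Otherwise, by that lemma, it suffices to fix $k\in U$ and prove the conclusion along $\mathcal G_k$.

Along $\mathcal G_k$, the maps $a_i$ with $i\notin U$ keep their nullity properties. By Lemma 5.1, $a_k$ is $\xi_k$-null. Put $\sigma=\min\{\xi_k,\beta\}$, and define $\beta'$ by $\sigma+\beta'=\max\{\xi_k,\beta\}$.

Let $U'=U\setminus\{k\}$, and consider the maps $a_i$, $i\notin U'$, along $\mathcal G_k^{[\sigma]}$. All of them are $\beta'$-null, and at least one is $0$-null. If $\sigma=\xi_k$, then $a_k$ is $0$-null. If $\sigma=\beta$, then every $a_i$ with $i\notin U$ is $0$-null. In either case at most one of these maps fails to be $0$-null.

By the induction hypothesis, $\tau$ is $W(\beta',U')$-null along $\mathcal G_k^{[\sigma]}$. Hence it is $(\sigma+W(\beta',U'))$-null along $\mathcal G_k$. With $I,J$ ranging over disjoint lists in $U'$, we have
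$$\begin{aligned}\sigma+W(\beta',U')&=\max_{I,J}\min\{\sigma+\xi_I,\ \sigma+\beta'+\xi_J\}\\&=\max_{I,J}\min\{\xi_k+\xi_I,\ \beta+\xi_J\}\ \le\ W(\beta,U).\end{aligned}$$
For the second equality, interchange $I$ and $J$ if necessary. For the inequality, put $k$ at the beginning of $I$. ∎

**Proof of the upper bounds in Theorem A.** Suppose $a_i$ is pointwise null along a filter $\mathcal G$. By Lemma 5.1, it is $0$-null along $\mathcal G^{[\xi_i]}$. Apply Proposition 6.3 to that filter, with $U=[n]\setminus\{i\}$ and $\beta=0$. It shows that $\tau$ is $(\xi_i+W(0,U))$-null along $\mathcal G$, and therefore $\theta$-null.

Lemma 6.1 gives $Sz(X)\le\omega^\theta$, and (F3) gives $Dz(X)\le\omega^{1+\theta}$.

If all $\xi_i$ equal $\xi$, the maximum defining $\theta$ is attained when $|I|=|J|=\lfloor(n-1)/2\rfloor$. Its value is then $\xi\cdot\lceil n/2\rceil$. This completes the proof of Theorem A. ∎

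## 7. Proof of Theorem B

Write $X_n=\hat\otimes_\pi^nC(K)$, $\gamma=\gamma(K)$, $\xi=\gamma+1$ and $k=\lceil n/2\rceil$. By Theorem A,
$$\eta=\xi\cdot(k-1)+\gamma.$$
The integer $N_{X_n}(\varepsilon)$ is well defined by weak\*-compactness, and it is nonincreasing in $\varepsilon$.

**Even $n$.** In this case $Sz(X_{n-1})=\omega^{\eta+1}$ as well. So $s_{\varepsilon_0}^{\omega^\eta}(B_{X_{n-1}^*})\ne\emptyset$ for some $\varepsilon_0>0$.

For each $m$, Lemma 3.1 provides a node of $\mathcal T_2(C(K))$ of length $m$. Its initial segments form a tree of order $m$, which satisfies the hypothesis of Lemma 3.2 with $c=m^{-1/2}$. Hence
$$N_{X_n}\big(\varepsilon_0/(2\sqrt m)\big)\ge m\qquad(m\ge1).$$
This gives the required lower bound.

**Odd $n$.** By Lemma 6.1(2), it suffices to show that $\tau$ is $\eta$-summable along every admissible filter. For $n=1$ we have $|\tau(p)|\le a_1(p)$, so Lemma 5.1(1) with $\delta=1/m$ gives summability with constant $r+1$. For $n\ge3$ we use the following claim.

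*Claim.* Let $U\subsetneq[n]$ have $2l\ge2$ elements. If every $a_i$ with $i\notin U$ is $0$-null along $\mathcal G$, then $\tau$ is $(\xi\cdot(l-1)+\gamma)$-summable along $\mathcal G$.

Suppose the claim is proved, and let $a_i$ be pointwise null along $\mathcal G$. Apply the claim to $\mathcal G^{[\xi]}$ with $U=[n]\setminus\{i\}$ and $l=k-1$. Since $\xi+\xi\cdot(k-2)+\gamma=\eta$, the theorem follows.

*Proof of the claim.* Apply Lemma 6.2 to $\mathcal G$ and $U$. Then, for each $v\in U$, apply it again to $\mathcal G_v$ and $U\setminus\{v\}$. This reduces the claim to the case where, in addition, $a_v$ and $a_w$ are pointwise null along $\mathcal G$ for two distinct indices $v,w\in U$.

If $l\ge2$, both of these maps are $0$-null along $\mathcal G^{[\xi]}$. The claim then follows by induction on $l$, applied to $\mathcal G^{[\xi]}$ and $U\setminus\{v,w\}$.

It remains to treat $l=1$. Relabel so that $U=\{n-1,n\}$, and let $r$ be as in Lemma 5.1(1). Fix $m$. By Proposition 4.3, choose $\delta\in(0,1/2)$ with
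$$2m\,\varphi_{n-1}(2\delta)+m^2\psi_{n-2}(\delta)\le1.$$
For $\mathcal G^{[\gamma]}$-almost all $(p_1,\dots,p_m)$, both of the following hold:

* $\|a_i(p_j)\|\le\delta$ for all $i\le n-2$ and $j\le m$;
* for each $i\in\{n-1,n\}$, every point of $K$ lies in at most $r$ of the sets $\{a_i(p_j)\ge\delta\}$.

Fix such a tuple. Let $(f_{1,j},\dots,f_{n,j})$, $j\le m$, be independent random tuples with laws $p_j$. Choose a continuous function $\chi:[0,1]\to[0,1]$ equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,1]$. For $i\in\{n-1,n\}$, put $g_{i,j}=(\chi\circ a_i(p_j))f_{i,j}$. Then, pointwise,
$$\sum_j|g_{i,j}|\le r,\qquad |f_{i,j}-g_{i,j}|\le1,\qquad \mathbb E|f_{i,j}-g_{i,j}|\le2\delta.$$

In $\tau(p_j)=\mathbb E\bigotimes_if_{i,j}$, replace $f_{n-1,j}$ by $g_{n-1,j}$ and then $f_{n,j}$ by $g_{n,j}$. Each replacement changes the expectation by at most $\varphi_{n-1}(2\delta)$.

Next apply Lemma 4.2 to the first $n-2$ factors, with $z_j=g_{n-1,j}\otimes g_{n,j}$. This replaces those factors by functions $g_{i,j}$ with $\sum_j|g_{i,j}|\le1$. The additional error is at most $m\psi_{n-2}(\delta)$ for each $j$. Lemma 4.1(1) now gives
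$$\Big\|\sum_{j=1}^m\tau(p_j)\Big\|\le\mathbb E\Big\|\sum_{j=1}^mg_{1,j}\otimes\dots\otimes g_{n,j}\Big\|+1\le r^2+1.$$
This bound is independent of $m$, so $\tau$ is $\gamma$-summable. ∎

## 8. Proof of Theorem C

We need one further invariant, which depends on the number of factors but not on $K$. For a Banach space $E$ and $b\ge1$, let $\mathcal C(E,b)$ be the tree of sequences $(y_1,\dots,y_k)$ in $E$ satisfying
$$\max_j|c_j|\le\Big\|\sum_jc_jy_j\Big\|\le b\max_j|c_j|$$
for all scalars $c_j$. Let $\kappa(E)$ be the supremum of the integers $k\ge0$ such that $o(\mathcal C(E,b))\ge\omega^k$ for some $b$. This is a coarse form of Bourgain's $c_0$-index, and it is an isomorphic invariant. For related statements about injective powers of $\ell_1$, see [8].

**Lemma 8.1.** *For every infinite scattered compact $K$, the space $E_n=(\hat\otimes_\pi^nC(K))^*$ satisfies $\kappa(E_n)=\lfloor n/2\rfloor$.*

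*Proof.* By (F4), $E_n=\hat\otimes_\varepsilon^n\ell_1(K)$.

*Lower bound.* By Lemma 3.1, $\mathcal T_1(C(K)\hat\otimes_\pi C(K))$ has nodes of every finite length $k$. The adjoint of a witnessing contraction embeds $\ell_\infty^k$ isometrically in $E_2$. Thus $o(\mathcal C(E_2,1))\ge\omega$.

The injective norm respects subspaces, and $E\hat\otimes_\varepsilon\ell_\infty^k=\ell_\infty^k(E)$. Consequently, for any Banach spaces $E,E'$,
$$\mathcal C(E,1)\otimes\mathcal C(E',1)\subset\mathcal C(E\hat\otimes_\varepsilon E',1).$$
Grouping the factors in pairs and using Lemma 2.2, we get $o(\mathcal C(E_n,1))\ge\omega^{\lfloor n/2\rfloor}$.

*Upper bound.* Let $A$ be the one-point compactification of a discrete set of cardinality $|K|$. Then $\xi(A)=1$, and (F4) identifies $E_n$ with the dual of $Y=\hat\otimes_\pi^nC(A)$. By Theorem A, the space $Z=C(A)\hat\otimes_\pi Y$ has Szlenk index $\omega^{\lfloor n/2\rfloor+1}$.

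For isolated $t\in A$, put $\mu_t=\delta_t-\delta_\infty$. If $(y_1,\dots,y_k)\in\mathcal C(E_n,b)$ and $t_1,\dots,t_k$ are isolated, then
$$T=\frac1{2b}\sum_{j=1}^k\mu_{t_j}\otimes y_j\in B_{Z^*}.$$
For an extension $(y_1,\dots,y_{k+1})$, the functionals $T+(2b)^{-1}\mu_t\otimes y_{k+1}$ converge weak\* to $T$ as $t\to\infty$. They remain at distance at least $1/b$ from $T$.

By induction on $\alpha$, every such $T$ therefore belongs to $s_{1/(2b)}^\alpha(B_{Z^*})$ whenever $(y_1,\dots,y_k)$ has rank at least $\alpha$. Hence $o(\mathcal C(E_n,b))<\omega^{\lfloor n/2\rfloor+1}$ for every $b$. ∎

**Proof of Theorem C.** (1) If $\lceil m/2\rceil<\lceil n/2\rceil$, the $n$-th power has strictly larger Szlenk index by Theorem A, and (2.1) applies. Otherwise $m$ is odd and $n=m+1$. The two powers then have the same Szlenk index. An embedding into a quotient would give $N_{X_n}(\varepsilon)\le N_{X_m}(c\varepsilon)$ for some $c>0$ by (2.1), contradicting Theorem B.

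(2) Isomorphic spaces have the same Szlenk index. By (2.1) and Theorem B, $n$ and $m$ have the same parity. The duals are isomorphic too, so $\lfloor n/2\rfloor=\lfloor m/2\rfloor$ by Lemma 8.1. Thus $n=m$.

With $k=\lceil n/2\rceil$, Theorem A now gives $\xi(K)\cdot k=\xi(L)\cdot k$. For ordinals $\xi<\zeta$ we have
$$\xi\cdot k\le\zeta\cdot(k-1)+\xi<\zeta\cdot k.$$
Therefore $\xi(K)=\xi(L)$.

(3) Necessity follows from (2) and (F5). Sufficiency holds because a tensor power of an isomorphism is an isomorphism. ∎

## References

1. D. Alspach, R. Judd and E. Odell, *The Szlenk index and local $\ell_1$-indices*, Positivity 9 (2005), 1–44.
2. S. A. Argyros, S. Mercourakis and A. Tsarpalias, *Convex unconditionality and summability of weakly null sequences*, Israel J. Math. 107 (1998), 157–193.
3. C. Bessaga and A. Pełczyński, *Spaces of continuous functions (IV)*, Studia Math. 19 (1960), 53–62.
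4. P. A. H. Brooker, *Szlenk and $w^*$-dentability indices of the Banach spaces $C([0,\alpha])$*, J. Math. Anal. Appl. 399 (2013), 559–564; arXiv:1210.3696.
5. R. M. Causey, *Szlenk and $w^*$-dentability indices of $C(K)$*, arXiv:1605.01969.
6. R. M. Causey, *The Szlenk index of injective tensor products and convex hulls*, J. Funct. Anal. 272 (2017), 3375–3409; arXiv:1604.07875.
7. R. M. Causey, *A note on the relationship between the Szlenk and $w^*$-dentability indices of arbitrary $w^*$-compact sets*, arXiv:1608.03668.
8. R. M. Causey and S. J. Dilworth, *Higher projective tensor products of $c_0$*, arXiv:2012.13437.
9. R. M. Causey, E. M. Galego and C. Samuel, *Szlenk index of $C(K)\hat\otimes_\pi C(L)$*, arXiv:2012.13439.
10. R. M. Causey, E. M. Galego and C. Samuel, *Isomorphic classification of projective tensor products of spaces of continuous functions*, arXiv:2201.08271.
11. L. Cheng and Z. Yu, *Szlenk and $w^*$-dentability indices of C\*-algebras*, arXiv:2306.08515.
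12. P. Hájek, G. Lancien and A. Procházka, *Weak\* dentability index of spaces $C([0,\alpha])$*, arXiv:0901.0681.
13. P. Hájek and Th. Schlumprecht, *The Szlenk index of $L_p(X)$*, arXiv:1308.3629.
14. G. Lancien, *A survey on the Szlenk index and some of its applications*, RACSAM 100 (2006), 209–235.
15. C. Samuel, *Indice de Szlenk des $C(K)$*, Séminaire de Géométrie des Espaces de Banach, Publ. Math. Univ. Paris VII, 1984.
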